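\documentclass{elsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Nz}{\N_{0}}
\newcommand{\set}[2]{\left\{ #1 : #2 \right\}}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\deq}{\mathrel{\mathop:}=}
\newcommand{\eps}{\varepsilon}
\newcommand{\Snu}{S^{\nu}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theo}{Theorem}
\newtheorem{propo}{Proposition}[section]
\newtheorem{coro}[propo]{Corollary}
\newtheorem{lemm}[propo]{Lemma}
\newtheorem{defi}{Definition}
\newenvironment{proof}{\textit{Proof.} }{\hfill $\square$}

\begin{document}

\begin{frontmatter}

\title{Kolmogorov widths of products of compact operators \\ and diametral dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Kolmogorov widths of a product of two compact operators between Banach spaces are negligible compared with the larger of the widths of its factors. Neither factor suffices alone, which answers negatively a problem of Oikhberg and Ostrovskii; in both cases the obstruction is identified as a failure of the approximation property. We also confirm the conjecture of Bessaga, Mityagin, Pe{\l}czy\'nski and Rolewicz on the two diametral dimensions for all metrizable Schwartz spaces, locally convex or not.
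\end{abstract}

\end{frontmatter}

\section{Introduction}

Approximation by subspaces of prescribed dimension attaches to each compact set a null sequence, that of its widths. One expects a compact operator to accelerate the decay of this sequence, and it is easy to see that it does when the decay is slow and regular. When the sequence has gaps, however, one dimension may count for more than any constant. The resulting question has come up both in the geometry of Banach spaces~\cite{OO,OS} and in the study of invariants of Fr\'echet spaces~\cite{DFW}.

Our approach has an analogue in the work of Aubry and Bastin~\cite{AB} on the multiscale spaces $\Snu$. They cut a sequence into a part made of few coefficients, which obeys a Besov estimate, and a uniformly small remainder; the topology is thereby described by sums of two balls~\cite[Theorem 2]{AB}. In abstract form such splittings go back to Grothendieck's quasinormability~\cite{Gro}. Here we split the \emph{error} of an approximation. The remainder is harmless, and the task is to absorb the other part without raising the dimension.

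\paragraph*{Notations.}

Scalars are real or complex, and $\Nz \deq \{0\} \cup \N$. A Banach space $X$ has closed unit ball $B_X$ and dual $X'$. The annihilator of a closed subspace $H$ is $H^\perp = (X/H)'$. We write $g \otimes z$ for the operator $x \mapsto g(x)z$. If a finite sum $\sum g_i \otimes z_i$ vanishes, then $\sum b(g_i,z_i) = 0$ for every bilinear map $b$; this will be used often. By $a_n = o(b_n)$ we mean that for each $\eps>0$, $a_n \leq \eps b_n$ for large $n$. In a topological vector space (tvs), $0$-neighbourhoods are always taken balanced.

\subsection{Widths of a product}

\begin{defi}
For subsets $A$, $U$ of a vector space and $n \in \Nz$, the \emph{Kolmogorov width} $\delta_n(A,U)$ is the infimum of the $t>0$ such that $A \subset L + tU$ for some subspace $L$ with $\dim L \leq n$. In a Banach space $Y$ we put $\delta_n(A) \deq \delta_n(A,B_Y)$, and $\delta_n(T) \deq \delta_n(T(B_X))$ for an operator $T : X \to Y$.
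\end{defi}

An operator is compact exactly when its widths tend to $0$. For compact operators $T : X \to Y$ and $S : Y \to Z$ between Banach spaces, consider the \emph{inner} and the \emph{outer} estimates
\begin{align}
\delta_n(ST) &= o(\delta_n(T)), \label{eq:in} \\
\delta_n(ST) &= o(\delta_n(S)). \label{eq:out}
\end{align}

Ostrovskii and Shulman~\cite[Lemma 6.1]{OS} proved the inner estimate for widths computed inside the closed span of the set to be approximated; this gives~\eqref{eq:in} when $T$ has dense range. Oikhberg and Ostrovskii~\cite[Problem 8.1]{OO} asked whether $\delta_n(S(K)) = o(\delta_n(K))$ for every compact set $K$ and every compact operator $S$, which amounts to asking whether~\eqref{eq:in} always holds. They obtained it for slowly decreasing widths, and in general after a shift of the index. Demeulenaere, Frerick and Wengenroth~\cite[Proposition 1.2]{DFW} proved both estimates in Hilbert spaces and left the Banach case open.

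\subsection{Diametral dimensions}

The motivation in~\cite{DFW} was the comparison of two invariants.

\begin{defi}
Let $E$ be a tvs. A sequence $\xi \in \R^{\Nz}$ belongs to $\Delta(E)$ if every $0$-neighbourhood $U$ contains a $0$-neighbourhood $V$ with $\xi_n \delta_n(V,U) \to 0$. It belongs to $\Delta_b(E)$ if $\xi_n \delta_n(B,U) \to 0$ for every bounded set $B$ and every $0$-neighbourhood $U$. Asking only that these products be bounded defines $\Delta^\infty(E)$ and $\Delta_b^\infty(E)$.
\end{defi}

Since neighbourhoods absorb bounded sets,
\begin{equation}
\Delta(E) \subset \Delta_b(E) \subset \Delta_b^\infty(E) \quad \text{and} \quad \Delta(E) \subset \Delta^\infty(E) \subset \Delta_b^\infty(E).
\label{eq:incl}
\end{equation}
Referring to joint work with Bessaga, Pe{\l}czy\'nski and Rolewicz, Mityagin~\cite{Mit} stated in 1961 that $\Delta(E) = \Delta_b(E)$ for Fr\'echet spaces. This fails for Montel spaces that are not Schwartz, and the conjecture concerns Fr\'echet--Schwartz spaces; see~\cite{DFW} for its history. The equality was asserted by Terzio\u{g}lu~\cite{Ter} for quasinormable Fr\'echet spaces, but in that generality only $\Delta^\infty = \Delta_b^\infty$ could be recovered in~\cite{DFW}. The conjecture itself is proved there for hilbertizable spaces and for spaces with property $(\overline\Omega)$. Further sufficient conditions, and non-metrizable counterexamples, are due to Bastin and Demeulenaere~\cite{BD}.

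\subsection{Outline of the results}

The tools are gathered in \S~\ref{sec:prel}. In \S~\ref{sec:both} we prove that
\[
\delta_n(ST) = o\bigl(\max(\delta_n(S),\delta_n(T))\bigr)
\]
for all compact operators between Banach spaces. We then show that neither term of the maximum can be removed. The inner estimate is governed by the approximation property of $(Y/\overline{T(X)})'$ (\S~\ref{sec:inner}), and the outer one by that of $Y/\ker S$ (\S~\ref{sec:outer}). In particular both fail for $Y = \ell^p$ with $p \neq 2$ (\S~\ref{sec:lp}), so the problem of Oikhberg and Ostrovskii has a negative answer.

Diametral dimensions occupy \S~\ref{sec:diam}. The conjecture is proved in \S~\ref{sec:schwartz}, the other metrizable locally convex spaces are dealt with in \S~\ref{sec:other}, and \S~\ref{sec:snu} returns to the spaces $\Snu$.

\section{Preliminaries}
\label{sec:prel}

\subsection{Approximation property}
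\label{sec:ap}

A Banach space $X$ has the \emph{approximation property} (AP) if its identity can be approximated, uniformly on each compact set, by operators of finite rank. The AP passes to complemented subspaces. We need three results of Grothendieck, see~\cite[Theorems 1.e.4, 1.e.5 and 1.e.7]{LT}.
\begin{itemize}
\item If $X'$ has the AP, so does $X$.
\item If $X'$ has the AP, every compact operator defined on $X$ is a norm limit of operators of finite rank.
\item If $X$ fails the AP, there are a null sequence $(c_i)$ in $X$, functionals $\zeta_i \in B_{X'}$ and numbers $\lambda_i>0$ of sum $1$ such that
\begin{equation}
\sum_i \lambda_i \zeta_i(x) c_i = 0 \ \text{ for all } x \in X, \qquad \sum_i \lambda_i \zeta_i(c_i) = 1.
\label{eq:trace}
\end{equation}
\end{itemize}
The last statement is the usual trace criterion, with the terms rescaled. Series like~\eqref{eq:trace} will be made finite by means of the next lemma.

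\begin{lemm}
\label{lemm:trunc}
Let $(z_i)$ and $(u_i)$ be sequences in two Banach spaces, with $\sum \norm{z_i}\norm{u_i} < \infty$ and $\spn\{z_i\}$ of finite dimension, and let $\eta>0$. For every large $r$ there are $\tilde u_1, \dots, \tilde u_r$ such that $\sum_{i \leq r} \norm{\tilde u_i - u_i} \leq \eta$ and, for every bounded bilinear map $b$,
\[
\sum_{i \leq r} b(z_i,\tilde u_i) = \sum_{i=1}^{\infty} b(z_i,u_i).
\]
\end{lemm}

\begin{proof}
Extract a basis $(z_j)_{j \in I}$ of the span and write $z_i = \sum_{j \in I} a_{ij} z_j$, where $\abs{a_{ij}} \leq C\norm{z_i}$. For $r$ beyond all the indices in $I$, put $\tilde u_j \deq u_j + \sum_{i>r} a_{ij} u_i$ if $j \in I$, and $\tilde u_j \deq u_j$ otherwise. The corrections tend to $0$ as $r \to \infty$.
\end{proof}

\subsection{Subspaces of finite dimension}

Our general upper bound relies on a classical lemma of Krein, Krasnoselskii and Milman~\cite[Lemma 2.c.8]{LT}.

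\begin{lemm}
\label{lemm:kkm}
If $L$, $N$ are subspaces of a Banach space and $\dim L < \dim N < \infty$, there is $z \in N$ with $\norm{z} = \dist(z,L) = 1$.
\end{lemm}

The lower bounds will come from finite sets that are slightly pushed out of their span.

\begin{lemm}
\label{lemm:low}
Let $z_1, \dots, z_r$ span a subspace $M$ of a Banach space $Z$, the first $n$ of them forming a basis of $M$, with biorthogonal functionals $\psi_1, \dots, \psi_n \in Z'$. Let $g_1, \dots, g_r \in M^\perp$ satisfy
\[
\sum_i \norm{g_i} \leq 1 \quad \text{and} \quad \sum_i g_i \otimes z_i = 0.
\]
Let $w_1, \dots, w_r \in Z$, and let $\beta>0$ bound $\sum_j \norm{\psi_j}$ and all the $\norm{w_i}$. Then for every $t>0$,
\[
\delta_n\bigl(\set{z_i + t w_i}{i \leq r}\bigr) \geq t \Bigl( \Bigl| \sum_i g_i(w_i) \Bigr| - 8\beta^3 t \Bigr).
\]
\end{lemm}

\begin{proof}
Put $\theta \deq \abs{\sum g_i(w_i)} \leq \beta$ and suppose that the width is smaller than $ct$. We must show that $\theta \leq c + 8\beta^3 t$, so we may assume $c \leq \beta$ and $4\beta^2 t \leq 1$.

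Some subspace $L$ of dimension at most $n$ contains vectors $l_i = z_i + t u_i$ with $\norm{u_i - w_i} \leq c$, hence $\norm{u_i} \leq 2\beta$. The operator $A \deq \sum_{j \leq n} \psi_j \otimes u_j$ has norm at most $2\beta^2$. Therefore $D \deq (I+tA)^{-1}$ exists and $\norm{D-I} \leq 4\beta^2 t$. Since $(I+tA)z_j = l_j$ for $j \leq n$, a count of dimensions gives $L = (I+tA)M$. Thus $Dl_i \in M$ for all $i \leq r$, and
\[
0 = \sum_i g_i(Dl_i) = \sum_i g_i(Dz_i) + t\sum_i g_i(Du_i).
\]
The first sum on the right vanishes because $\sum g_i \otimes z_i = 0$, so the second one vanishes too. It follows that $\theta \leq \max_i \norm{w_i - Du_i} \leq c + 8\beta^3 t$.
\end{proof}

\section{Products of compact operators}

\subsection{Comparison with both factors}
\label{sec:both}

Splitting the error left by $T$ gains a factor $\eps$, at the cost of $m$ further dimensions, where $m$ depends on $\eps$ but not on $n$. The approximation available for $S$ will allow us to give these dimensions back.

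\begin{theo}
\label{theo:max}
If $T : X \to Y$ and $S : Y \to Z$ are compact operators between Banach spaces, then
\[
\delta_n(ST) = o\bigl(\max(\delta_n(S),\delta_n(T))\bigr).
\]
\end{theo}

\begin{proof}
We may assume that $\norm{S}, \norm{T} < 1$. Let $K \deq T(B_X)$ and $0<\eps<1$. Two finite sets are chosen first, independently of $n$. One is a set $F \subset B_Y$, with $m$ elements say, such that
\begin{equation}
S(B_Y) \subset S(F) + \eps B_Z.
\label{eq:split}
\end{equation}
For the other, let $G \deq \set{g \in Z'}{\norm{g \circ S} \leq 1}$. By Ascoli's theorem on $\overline K$, there is a finite set $\Gamma \subset G$ such that to each $g \in G$ corresponds an $h \in \Gamma$ with
\begin{equation}
\abs{g(Sy) - h(Sy)} \leq 2^{-m}\eps \quad \text{for all } y \in K.
\label{eq:net}
\end{equation}
Put $c \deq \max_{h \in \Gamma} \norm{h}$.

Now fix $n$ and $t$ with $\max(\delta_n(S),\delta_n(T)) < t < 1$. There are subspaces $L_1 \subset Y$ and $L_2 \subset Z$, of dimension at most $n$, such that
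\[
K \subset L_1 + tB_Y \quad \text{and} \quad S(B_Y) \subset L_2 + tB_Z.
\]

\underline{Splitting the error.} Let $N_0 \deq S(L_1 + \spn F)$, so that $\dim N_0 \leq n+m$. Write $y \in K$ as $l + te$ with $l \in L_1$, $e \in B_Y$. By~\eqref{eq:split} there is $f \in F$ with $\norm{Se-Sf} \leq \eps$. Then $y^* \deq l+tf$ satisfies
\begin{equation}
Sy^* \in N_0, \qquad \norm{y-y^*} \leq 2t, \qquad \norm{Sy-Sy^*} \leq \eps t.
\label{eq:star}
\end{equation}

\underline{Lowering the dimension.} As long as $\dim N_{i-1} > n$, Lemma~\ref{lemm:kkm} and the Hahn--Banach theorem provide $z_i \in N_{i-1}$ and $g_i \in L_2^\perp$ with $\norm{z_i} = \norm{g_i} = g_i(z_i) = 1$. The operator $P_i \deq I - g_i \otimes z_i$ has norm at most $2$ and maps $N_{i-1}$ onto its hyperplane $N_i \deq N_{i-1} \cap \ker g_i$. After $s \leq m$ steps, possibly none, we have $\dim N_s \leq n$. With $P \deq P_s \cdots P_1$ and $w_i \deq P_s \cdots P_{i+1} z_i$, a telescoping sum gives
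\begin{equation}
I - P = \sum_{i \leq s} g_i \otimes w_i, \qquad \sum_{i \leq s} \norm{w_i} \leq 2^m.
\label{eq:tele}
\end{equation}

\underline{Tilting the subspace.} Since $g_i$ has norm $1$ and vanishes on $L_2$, we have $\norm{g_i \circ S} \leq t$. Let $h_i \in \Gamma$ correspond to $g_i/t \in G$ as in~\eqref{eq:net}, and put
\[
A \deq I + t\sum_{i \leq s} h_i \otimes w_i.
\]
We approximate $S(K)$ by $A(N_s)$, whose dimension is at most $n$. Let $y \in K$ and $v \deq PSy^* \in N_s$. As $\norm{y^*} \leq 3$, \eqref{eq:star} and~\eqref{eq:tele} yield $\norm{Sy-v} \leq \eps t + 3 \cdot 2^m t \leq 2^{m+2}t$. Moreover
\[
Sy^* - Av = \sum_{i \leq s} \bigl( g_i(Sy^*) - t h_i(v) \bigr) w_i,
\]
where
\begin{align*}
\abs{g_i(Sy^*) - t h_i(v)} &\leq \abs{g_i(S(y^*-y))} + \abs{g_i(Sy) - t h_i(Sy)} + t\abs{h_i(Sy-v)} \\
&\leq 2t^2 + 2^{-m}\eps t + 2^{m+2} c\, t^2.
\end{align*}
Hence $\norm{Sy-Av} \leq 2\eps t + Ct^2$, with $C \deq 2^m(2+2^{m+2}c)$ independent of $n$ and $t$. Letting $t$ decrease to $\mu_n \deq \max(\delta_n(S),\delta_n(T))$, we get $\delta_n(ST) \leq (2\eps + C\mu_n)\mu_n$. Since $\mu_n \to 0$, the theorem follows.
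\end{proof}

\subsection{The inner factor}
\label{sec:inner}

Without help from $L_2$, the finite part of the error can be absorbed only in so far as it lies near the range of $ST$. What lies outside has to be removed by an operator of finite rank, and this is where the AP enters.

\begin{theo}
\label{theo:inner}
Let $H$ be a separable closed subspace of a Banach space $Y$.
\begin{itemize}
\item If $H^\perp$ has the AP, then~\eqref{eq:in} holds for every compact $S : Y \to Z$ and every compact $T : X \to Y$ with $\overline{T(X)} = H$.
\item If $H^\perp$ fails the AP while $Y'$ has it, there are a Banach space $Z$ and compact operators $T : \ell^1 \to Y$ and $S : Y \to Z$ such that $\overline{T(\ell^1)} = H$ and $\delta_n(ST) \geq \frac18 \delta_n(T) > 0$ for infinitely many $n$.
\end{itemize}
\end{theo}

\begin{proof}
We begin with the positive statement, whose case $H=Y$ is due to Ostrovskii and Shulman. Let $K \deq T(B_X)$, $Z_0 \deq \overline{ST(X)}$ and $\eps>0$. The compact operator $Y/H \to Z/Z_0$ induced by $S$ is a limit of operators of finite rank. Lifting one of them, we find $R : Y \to Z$ of finite rank, vanishing on $H$, such that $S_1 \deq S-R$ satisfies $\dist(S_1y,Z_0) < \eps$ for $y \in B_Y$. Each point of a finite $\eps$-net of $S_1(B_Y)$ is within $\eps$ of $ST(X)$, so that for some $C>0$
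\[
S_1(B_Y) \subset C\, S(K) + 2\eps B_Z.
\]
If $K \subset L+tB_Y$, then $S(K) = S_1(K) \subset S_1(L) + tS_1(B_Y)$. We split the error and use the same inclusion a second time:
\[
S(K) \subset S_1(L) + Ct\, S(K) + 2\eps t B_Z \subset S_1(L) + \bigl(2\eps + C\norm{S_1}t\bigr) t B_Z.
\]
Thus $\delta_n(ST) \leq (2\eps + C\norm{S_1}\delta_n(T))\delta_n(T)$, which gives~\eqref{eq:in}.

We turn to the counterexample. The hypotheses force $H$ to have infinite dimension, since otherwise $H^\perp$ would be complemented in $Y'$. Let $\pi : Y \to Y/H$ be the quotient map. Take $c_i \in H^\perp$, $\zeta_i$ and $\lambda_i$ as in~\eqref{eq:trace} for the space $H^\perp$, and extend each $\zeta_i$ to an element of $B_{Y''}$.

\underline{First step: a finite trace relation.} We claim that for every finite-dimensional $E \subset H$ and $0<\eta \leq \frac14$ there are $r \in \N$, $\tilde c_1, \dots, \tilde c_r \in E^\perp$ and $y_1, \dots, y_r \in B_Y$ such that, with $\varphi_i \deq \lambda_i \tilde c_i$,
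\begin{equation}
\norm{\tilde c_i - c_i} \leq \eta, \qquad \sum_{i \leq r} \varphi_i \otimes \pi y_i = 0, \qquad \Bigl| \sum_{i \leq r} \varphi_i(y_i) \Bigr| \geq \frac12.
\label{eq:finite}
\end{equation}
Indeed $E^\perp$ contains $H^\perp$ and, having finite codimension in $Y'$, it has the AP. Choose $P : E^\perp \to E^\perp$ of finite rank such that $\tilde c_i \deq Pc_i$ is within $\eta$ of $c_i$ for all $i$. By~\eqref{eq:trace}, $\sum_i \zeta_i(\varphi)\varphi_i = 0$ for $\varphi \in H^\perp$, and $\abs{\sum_i \zeta_i(\varphi_i)} \geq \frac34$. Lemma~\ref{lemm:trunc} gives $r$ and $\tilde\zeta_i \in \frac54 B_{Y''}$ with
\begin{equation}
\sum_{i \leq r} \tilde\zeta_i|_{H^\perp} \otimes \varphi_i = 0, \qquad \Bigl| \sum_{i \leq r} \tilde\zeta_i(\varphi_i) \Bigr| \geq \frac34.
\label{eq:bidual}
\end{equation}

It remains to pass from $Y''$ to $Y$. Let $\Phi \deq \spn\{\varphi_1,\dots,\varphi_r\}$, give $Y^r$ the maximum norm, and consider
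\[
\Theta : Y^r \to \Phi \otimes (Y/H) \simeq (Y/H)^{\dim \Phi}, \qquad (y_i) \mapsto \sum_{i \leq r} \varphi_i \otimes \pi y_i.
\]
This operator is onto, so a functional vanishing on $\ker\Theta$ factors through $\Theta$. It therefore has the form $(y_i) \mapsto \sum (\Lambda\varphi_i)(y_i)$ for a linear map $\Lambda : \Phi \to H^\perp$. Let $a$ be the norm of $(y_i) \mapsto \sum \varphi_i(y_i)$ on $\ker\Theta$. By the Hahn--Banach theorem, $\sum \norm{\varphi_i - \Lambda\varphi_i} = a$ for some such $\Lambda$. From~\eqref{eq:bidual} we get $\sum \tilde\zeta_i(\Lambda\varphi_i) = 0$, and then $\frac34 \leq \frac54 a$. So $a > \frac12$ and the claim is proved.

\underline{Second step: the subspaces.} Fix a dense sequence $(e_k)$ in $H$ and let $E_0 \deq \{0\}$. Given $E_{k-1} \subset H$ of finite dimension, apply the claim with $E = E_{k-1}$ and $\eta = 4^{-k}$ to obtain $\tilde c_i^{\,k}$, $\varphi_i^k$, $y_i^k$ for $i \leq r_k$. In the span of the $y_i^k$, choose a complement $G_k$ of the intersection of this span with $H$, and write
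\[
y_i^k = h_i^k + v_i^k, \qquad h_i^k \in H, \quad v_i^k \in G_k.
\]
The $v_i^k$ span $G_k$. As $\pi$ is injective on $G_k$, \eqref{eq:finite} gives
\begin{equation}
\sum_i \varphi_i^k \otimes v_i^k = 0, \qquad \text{hence} \qquad \Bigl| \sum_i \varphi_i^k(h_i^k) \Bigr| \geq \frac12.
\label{eq:hv}
\end{equation}
Since $H$ has infinite dimension, there is an injective linear map $J_k$ from $G_k$ into $H \cap \bigcap_i \ker\varphi_i^k$ whose range meets $E_{k-1}$ only at $0$. We set
\begin{gather*}
M_k \deq E_{k-1} \oplus J_k(G_k), \qquad n_k \deq \dim M_k, \\
E_k \deq M_k + \spn\{e_k, h_1^k, \dots, h_{r_k}^k\}.
\end{gather*}
Every $\varphi_i^k$ vanishes on $M_k$, and $n_k \to \infty$.

\underline{Third step: the operator $S$.} Take a null sequence in $Y'$ that separates the points of $H$. Together with the $c_i$ and the $\tilde c_i^{\,k} - c_i$ ($k \in \N$, $i \leq r_k$), it can be arranged in a single null sequence $(\chi_j)$. Define $Sy \deq (\chi_j(y))_j$, and let $Z$ be the closure of $S(Y)$ in $c_0$. Then $S : Y \to Z$ is compact, and injective on $H$.

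Each $\tilde c_i^{\,k}$ is the sum of two of the $\chi_j$. So there is $g_i^k \in Z'$ with $g_i^k \circ S = \frac12 \varphi_i^k$ and $\norm{g_i^k} \leq \lambda_i$. These functionals vanish on $S(M_k)$. Because $S(Y)$ is dense in $Z$, \eqref{eq:hv} becomes
\begin{equation}
\sum_i g_i^k \otimes v_i^k = 0, \qquad \Bigl| \sum_i g_i^k(Sh_i^k) \Bigr| \geq \frac14.
\label{eq:g}
\end{equation}

\underline{Last step: the operator $T$.} Let $t_0 \deq 1$ and suppose $t_{k-1}$ chosen. Pick a basis $A_k$ of $E_{k-1}$ inside $\frac12 t_{k-1}B_Y$. Multiplying $J_k$ by a small constant, which changes none of the subspaces, we may assume that $\norm{J_kv_i^k} \leq \frac12 t_{k-1}$. For $0 < t_k \leq \frac12 t_{k-1}$ put
\[
K_k \deq A_k \cup \set{J_kv_i^k + t_kh_i^k}{i \leq r_k} \subset E_k.
\]
We apply Lemma~\ref{lemm:low} to the triples
\[
(z,w,g) = (SJ_kv_i^k,\, Sh_i^k,\, g_i^k) \ \text{ for } i \leq r_k, \qquad (z,w,g) = (Sx,0,0) \ \text{ for } x \in A_k.
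\]
The vectors $z$ span $S(M_k)$, of dimension $n_k$, and $\beta$ does not depend on $t_k$. By~\eqref{eq:g}, we can fix $t_k$ so small that
\[
\delta_{n_k}(S(K_k)) \geq \frac{t_k}{8} \quad \text{and} \quad K_k \subset t_{k-1}B_Y.
\]

The points of $K \deq \bigcup_k K_k$ form a null sequence whose span is dense in $H$. Let $T : \ell^1 \to Y$ send the unit vectors to them. It is compact and $\delta_{n_k}(ST) \geq t_k/8$. On the other hand, the subspace
\[
L_k \deq E_{k-1} + \set{J_kv - t_kv}{v \in G_k}
\]
has dimension at most $n_k$. It contains $A_k$ and the sets $K_l$ for $l<k$, while $K_l \subset t_kB_Y$ for $l>k$. For the remaining points of $K$,
\[
(J_kv_i^k + t_kh_i^k) - (J_kv_i^k - t_kv_i^k) = t_ky_i^k \in t_kB_Y.
\]
Therefore $\delta_{n_k}(T) \leq t_k \leq 8\,\delta_{n_k}(ST)$, and $\delta_{n_k}(T)>0$ because $\delta_{n_k}(ST)>0$.
\end{proof}

\paragraph*{Remark.}

The assumption on $Y'$ cannot simply be dropped. If $H$ is complemented in $Y$, widths in $H$ and in $Y$ are comparable, and~\eqref{eq:in} follows from the case of dense range whatever $Y/H$ may be.

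\subsection{The outer factor}
\label{sec:outer}

For~\eqref{eq:out} it is the kernel of $S$ that matters.

\begin{theo}
\label{theo:outer}
Let $N$ be a closed subspace of a Banach space $Y$.
\begin{itemize}
\item If $Y/N$ has the AP, then~\eqref{eq:out} holds for every compact $T : X \to Y$ and every compact $S : Y \to Z$ with $\ker S = N$.
\item If $Y/N$ is separable and fails the AP, there are a Banach space $Z$ and compact operators $T : \ell^1 \to Y$ and $S : Y \to Z$ such that $\ker S = N$ and $\delta_n(ST) \geq \frac18 \delta_n(S) > 0$ for infinitely many $n$.
\end{itemize}
\end{theo}

\begin{proof}
The operator induced by $S$ on $Y/N$ has the same widths as $S$, and null sequences of $Y/N$ lift to null sequences of $Y$. We may therefore assume that $N = \{0\}$.

\underline{When $Y$ has the AP:} Let $K \deq T(B_X)$ and $\eps>0$. As $S$ is injective, the functionals $h \circ S$, $h \in Z'$, form a weak$^*$ dense subspace of $Y'$. By the Mackey--Arens theorem this subspace is also dense for uniform convergence on compact sets. The AP thus provides $h_1, \dots, h_m \in Z'$ and $y_1, \dots, y_m \in B_Y$ such that
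\[
y \in \sum_{i \leq m} h_i(Sy)y_i + \eps B_Y \quad \text{for all } y \in K.
\]
Put $c \deq \sum \norm{h_i}$. Suppose that $S(B_Y) \subset L + tB_Z$ with $ct \leq \frac12$, choose $u_i \in B_Z$ with $Sy_i - tu_i \in L$, and let $A \deq \sum h_i \otimes u_i$. Applying $S$ to the splitting above, we find $(I-tA)Sy \in L + \eps tB_Z$ for $y \in K$. Since $\norm{tA} \leq \frac12$,
\[
S(K) \subset (I-tA)^{-1}(L) + 2\eps tB_Z.
\]
Hence $\delta_n(ST) \leq 2\eps\,\delta_n(S)$ as soon as $c\,\delta_n(S) < \frac12$.

\underline{When $Y$ is separable and fails the AP:} By~\eqref{eq:trace} there are a null sequence $(x_i)$ in $Y$ and $f_i \in Y'$ with
\[
\sum_i \norm{f_i} \leq 1, \qquad \sum_i f_i(y)x_i = 0 \ \text{ for all } y \in Y, \qquad \sum_i f_i(x_i) = 1.
\]
Inserting terms with $f_i=0$, we may assume that the $x_i$ span a dense subspace. Let $T : \ell^1 \to Y$ send the unit vectors to the $x_i$, and let $(\chi_k)$ be a sequence in $Y'$ that separates points.

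We shall choose finite-dimensional subspaces $\Phi_k \subset Y'$ with $\chi_k \in \Phi_k$, and numbers $0 < t_k \leq \frac12 t_{k-1}$, starting from $t_0 \deq 1$. With $Q_k : Y \to \Phi_k'$ the evaluation map, of norm at most $1$, we then put
\[
Z \deq \Bigl( \bigoplus_k \Phi_k' \Bigr)_{c_0}, \qquad Sy \deq (t_kQ_ky)_k.
\]
Let $S_k$ be obtained from $S$ by keeping only the components of index less than $k$, and let $n_k$ be its rank. Whatever the choices, $S$ is compact and injective, $n_k \to \infty$, and $\delta_{n_k}(S) \leq \norm{S-S_k} \leq t_k$.

At stage $k$ the operator $S_k$ is known. The vectors $z_i \deq S_kx_i$ span its range $M$, and $\sum_i f_i(y)z_i = 0$ for all $y$. By Lemma~\ref{lemm:trunc} there are $r$ and $\tilde f_1, \dots, \tilde f_r \in Y'$ such that $z_1, \dots, z_r$ span $M$ and
\[
\sum_{i \leq r} \|\tilde f_i\| \leq 2, \qquad \sum_{i \leq r} \tilde f_i \otimes z_i = 0, \qquad \Bigl| \sum_{i \leq r} \tilde f_i(x_i) \Bigr| \geq \frac12.
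\]
Let $\Phi_k \deq \spn\{\chi_k, \tilde f_1, \dots, \tilde f_r\}$, and let $g_i \in Z'$ evaluate the $k$-th component at $\frac12 \tilde f_i$. Then $g_i \in M^\perp$, $\sum \norm{g_i} \leq 1$ and $\sum g_i \otimes z_i = 0$.

However the construction is continued, we shall have $Sx_i = z_i + t_kw_i$ with $\norm{w_i} \leq \norm{x_i}$ and $g_i(w_i) = \frac12 \tilde f_i(x_i)$. The functionals $\psi_j$ of Lemma~\ref{lemm:low} can be taken to depend on the components of index less than $k$ only. An admissible $\beta$ is thus already known, and we choose $t_k$ with $8\beta^3t_k \leq \frac18$. The lemma gives $\delta_{n_k}(ST) \geq t_k/8 \geq \frac18\delta_{n_k}(S)$, and $\delta_{n_k}(S)>0$ because $\delta_{n_k}(ST)>0$.
\end{proof}

\subsection{Reflexive spaces and $\ell^p$}
\label{sec:lp}

Let us say that an estimate \emph{holds through $Y$} if it is true for all Banach spaces $X$, $Z$ and all compact operators $T : X \to Y$, $S : Y \to Z$.

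\begin{coro}
\label{coro:refl}
For a separable reflexive space $Y$ with the AP, the following are equivalent: \eqref{eq:in} holds through $Y$; \eqref{eq:out} holds through $Y$; every quotient of $Y$ has the AP.
\end{coro}

\begin{proof}
A reflexive space has the AP if and only if its dual has it. Apply this to $Y$ and to its quotients in Theorems~\ref{theo:inner} and~\ref{theo:outer}.
\end{proof}

Both estimates hold, for instance, through every separable weak Hilbert space: by Pisier~\cite{Pis}, such spaces are reflexive and have the AP, and their quotients are again weak Hilbert.

\begin{coro}
Let $1 \leq p < \infty$. Each of~\eqref{eq:in} and~\eqref{eq:out} holds through $\ell^p$ if and only if $p=2$. In particular, for $p \neq 2$ there are a compact set $K \subset \ell^p$ and a compact operator $S$ defined on $\ell^p$ such that $\delta_n(S(K))$ is not $o(\delta_n(K))$.
\end{coro}

\begin{proof}
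For $1<q<\infty$, $q \neq 2$, the space $\ell^q$ has a subspace without the AP (see~\cite[\S~2.d]{LT} for $q>2$ and~\cite{Sza} for $q<2$). By duality, Corollary~\ref{coro:refl} settles the case $p>1$. Every separable Banach space is a quotient of $\ell^1$, and $\ell^\infty$ has the AP, so Theorems~\ref{theo:inner} and~\ref{theo:outer} apply for $p=1$. Finally take $K \deq \overline{T(B_{\ell^1})}$.
\end{proof}

\section{Diametral dimensions}
\label{sec:diam}

A tvs is a \emph{Schwartz space} if for every $0$-neighbourhood $U$ there is a $0$-neighbourhood $V$ such that, for each $\eps>0$, $V \subset F + \eps U$ with $F$ finite. Applying this to $U_0$ with $U_0+U_0 \subset U$, we can choose $V$ so that every $A \subset V$ is covered in this way with $F \subset A$. In particular, subspaces of Schwartz spaces are Schwartz.

\subsection{Schwartz spaces}
\label{sec:schwartz}

In~\cite{DFW} the conjecture is reduced to $\Delta = \Delta^\infty$, and it is observed that this would follow if either~\eqref{eq:in} or~\eqref{eq:out} held in all Banach spaces. Neither does, but Theorem~\ref{theo:max} can take their place. So can the lemma of Ostrovskii and Shulman, because the maps linking local Banach spaces have dense range. For Fr\'echet--Schwartz spaces the next theorem can therefore be had by combining~\cite{DFW} with~\cite{OS}, a connection that seems to have gone unnoticed. We give a direct proof, which needs no convexity.

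\begin{theo}
\label{theo:diam}
If $E$ is a Schwartz tvs, then $\Delta(E) = \Delta^\infty(E)$. If moreover $E$ is metrizable, then
\[
\Delta(E) = \Delta_b(E) = \Delta^\infty(E) = \Delta_b^\infty(E).
\]
\end{theo}

\begin{proof}
Let $\xi \in \Delta^\infty(E)$ and let $U$, $U_0$ be $0$-neighbourhoods with $U_0+U_0 \subset U$. Take $V \subset U_0$ associated with $U_0$ by the Schwartz property. Then take a $0$-neighbourhood $W \subset V$ so small that $\xi_n\delta_n(W,V)$ is bounded and $\delta_n(W,V) \to 0$. Given $\eps>0$, since $W$ absorbs finite sets, there is $C>0$ with
\[
V \subset CW + \eps U_0.
\]
If $W \subset L+tV$ and $Ct \leq \eps$, then
\[
W \subset L + CtW + \eps tU_0 \subset L + Ct^2V + \eps tU_0 \subset L + \eps tU.
\]
So $\delta_n(W,U) = o(\delta_n(W,V))$, and $\xi \in \Delta(E)$.

By~\eqref{eq:incl}, it remains to show that $\Delta_b^\infty(E) \subset \Delta^\infty(E)$ when $E$ is metrizable. Here we follow~\cite[Proposition 1.1]{DFW}. If $\xi \notin \Delta^\infty(E)$, there is $U$ such that $\xi_n\delta_n(V,U)$ is unbounded for every $0$-neighbourhood $V \subset U$. Let $U_0+U_0 \subset U$, and let $(V_k)$ be a decreasing basis of $0$-neighbourhoods contained in $U_0$. We take $V_1$ so small that each of its subsets is covered, for every $\eps>0$, by finitely many translates of $\eps U_0$ centred in that subset.

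Choose $n_k$ such that $t_k \deq \delta_{n_k}(V_k,U)$ satisfies $\abs{\xi_{n_k}}t_k > k$, and a finite set $F_k \subset V_k$ with $V_k \subset F_k + \frac12 t_kU_0$. The set $B \deq \bigcup_k F_k$ is bounded, since each $V_k$ contains all but finitely many of its points. An inclusion $B \subset L + \frac12 t_kU_0$ implies $V_k \subset L + \frac12 t_kU$, which is impossible if $\dim L \leq n_k$. Thus $\abs{\xi_{n_k}}\delta_{n_k}(B,U_0) > k/2$, and $\xi \notin \Delta_b^\infty(E)$.
\end{proof}

\subsection{The other metrizable locally convex spaces}
\label{sec:other}

Outside the Schwartz class only two sequence spaces occur. The values of $\Delta$ and $\Delta^\infty$ below, and the case where some bounded set is not precompact, are well known (see~\cite{DFW}).

\begin{propo}
\label{propo:other}
Let $E$ be a metrizable locally convex space that is not Schwartz. Then $\Delta(E) = c_0$ and $\Delta^\infty(E) = \Delta_b^\infty(E) = \ell^\infty$. Furthermore $\Delta_b(E) = \ell^\infty$ if all bounded sets are precompact, and $\Delta_b(E) = c_0$ otherwise.
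\end{propo}

\begin{proof}
Recall that a set $A$ absorbed by the unit ball $U$ of a seminorm is precompact for this seminorm if and only if the non-increasing sequence $\delta_n(A,U)$ tends to $0$. Choose a continuous seminorm $q$, with unit ball $U$, for which no $0$-neighbourhood is precompact. This gives $\Delta(E) \subset c_0$, while $c_0 \subset \Delta(E)$ and $\ell^\infty \subset \Delta^\infty(E)$ are trivial.

We now show that $\Delta_b^\infty(E) \subset \ell^\infty$. Let $(V_k)$ be a decreasing basis of $0$-neighbourhoods contained in $U$. For some $t_k>0$, $V_k$ has an infinite subset with mutual $q$-distances larger than $3t_k$. If a finite part $F$ of it lies in $L+t_kU$, then $L \cap (1+t_k)U$ contains $\# F$ points with mutual distances larger than $t_k$. By comparison of volumes, $\# F$ is then bounded in terms of $t_k$ and $\dim L$. So for each $n$ some finite $F \subset V_k$ has $\delta_n(F,U) \geq t_k$.

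Given an unbounded sequence $\xi$, choose $n_k$ with $\abs{\xi_{n_k}}t_k \geq k$, and a finite $F_k \subset V_k$ with $\delta_{n_k}(F_k,U) \geq t_k$. The bounded set $\bigcup_k F_k$ shows that $\xi \notin \Delta_b^\infty(E)$. The other assertions follow from~\eqref{eq:incl} and the criterion for precompactness.
\end{proof}

\begin{coro}
A Fr\'echet space $E$ satisfies $\Delta(E) = \Delta_b(E)$ if and only if it is Schwartz or is not Montel. It satisfies $\Delta_b(E) = \Delta_b^\infty(E)$ if and only if it is Montel.
\end{coro}

\begin{proof}
Fr\'echet--Schwartz spaces are Montel; combine Theorem~\ref{theo:diam} and Proposition~\ref{propo:other}.
\end{proof}

The second equality was obtained in~\cite[Proposition 1.5]{DFW} for hilbertizable Fr\'echet--Montel spaces, and left open there even for Fr\'echet--Schwartz spaces.

\subsection{Subspaces of $\Snu$}
\label{sec:snu}

We end with the spaces $\Snu$, which need not be locally convex~\cite[Theorem 1]{AB}. Let $\nu : \R \to \{-\infty\} \cup [0,1]$ be non-decreasing and right-continuous, equal to $-\infty$ at some point $\alpha_0$ but not everywhere. The space $\Snu$ is a metrizable tvs of sequences $(x_{j,k})$, $j \in \Nz$, $0 \leq k < 2^j$. By~\cite[\S~1.2]{AB}, a basis of $0$-neighbourhoods is given by the finite intersections of the sets
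\[
U(\alpha,\eps,\lambda) \deq \set{x \in \Snu}{\forall j,\ \#\{k : \abs{x_{j,k}} \geq \lambda 2^{-\alpha j}\} \leq \lambda 2^{(\nu(\alpha)+\eps)j}},
\]
where $\alpha \in \R$ and $\eps,\lambda>0$, the bound being read as $0$ when $\nu(\alpha) = -\infty$. Under convexity assumptions, the Schwartz property of $\Snu$ is proved in~\cite{AB2}.

\begin{coro}
For every such $\nu$, the four diametral dimensions of any subspace of $\Snu$ coincide.
\end{coro}

\begin{proof}
By Theorem~\ref{theo:diam}, we only have to check that $\Snu$ is Schwartz. Let $U \deq \bigcap_{l=1}^{m} U(\alpha_l,\eps,\lambda)$. Right-continuity gives $\eta>0$ with $\nu(\alpha_l+\eta) \leq \nu(\alpha_l)+\frac\eps2$ for all $l$. Put
\[
V \deq U(\alpha_0,1,1) \cap \bigcap_{l=1}^{m} U\bigl(\alpha_l+\eta,\tfrac\eps2,\lambda\bigr).
\]
Given $t>0$, choose $J$ with $2^{-\eta J} \leq t$ and split $x \in V$ as $x'+x''$, where $x'$ carries the scales $j<J$. For $j \geq J$, the inequality $\abs{x_{j,k}} \geq t\lambda 2^{-\alpha_lj}$ implies $\abs{x_{j,k}} \geq \lambda 2^{-(\alpha_l+\eta)j}$, hence $x'' \in tU$. Since $\abs{x_{j,k}} < 2^{-\alpha_0j}$, the part $x'$ stays in a bounded subset of a finite-dimensional space. Therefore $V \subset F + t(U+U)$ for a finite set $F$, and the sets $U+U$ form a basis of $0$-neighbourhoods.
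\end{proof}

\end{document}
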